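\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\amcm}{\mathscr{AM}\text{-}\mathscr{CM}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Walks with bell-shaped passage locations]{Which lattice random walks have bell-shaped first passage locations?}
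\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study random walks $(X_n,Y_n)$ on $\Z^2$ whose transition probabilities depend only on $Y_n$ and whose vertical steps have size at most one. Wszoła proved that first passage locations of diagonal, standard and honeycomb walks are bell-shaped. We allow arbitrary horizontal jumps of finite range and give a necessary and sufficient condition for the bell-shape of the locations from which the walk leaves horizontal strips. Apart from explicit algebraic coincidences, the same condition characterizes the bell-shape of exit locations. For walks with all the moves of a chess king, it says that the matrices of eastward and westward steps are totally nonnegative and that two discriminants are nonnegative at each level. For such walks we prove the converse from first passage locations alone, under two nondegeneracy assumptions, neither of which can be dropped.
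\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random walks and the bell-shape}

A nonnegative sequence indexed by $\Z$ is \emph{bell-shaped} if it tends to zero at $\pm\infty$ and its $n$th difference has exactly $n$ sign changes for each $n$. Kwaśnicki and Wszoła \cite{kw,kw2} identified these sequences with convolutions of Pólya frequency sequences and $\amcm$ sequences (see Section~\ref{sec:bell}). It then follows from a theorem of Bondesson \cite{bondesson} that rescaled passage times of nearest-neighbour walks on $\Z$ are bell-shaped.

Wszoła \cite{w1} found a two-dimensional version. Let $(X_n,Y_n)$ be a walk with steps $(\pm1,\pm1)$ and with transition probabilities that depend only on the level $Y_n$, and let $\tau_a$ be the hitting time of level $a$. By Theorem~1.1 in \cite{w1}, the rescaled \emph{first passage location} $X(\tau_a)$ is bell-shaped. The same paper treats standard and honeycomb walks. In \cite{w2}, Wszoła refined the factorization and described the distributions that come from diagonal walks. Analogous results for diffusions are due to Kwaśnicki \cite{k1,k2}.

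These lattice results concern three particular sets of steps, each of which gives a planar graph. Here we ask which walks have the property. We consider Markov chains on $\Z^2$ that jump from $(x,y)$ to $(x+i,y+j)$ with probability $p_y(i,j)$. Throughout, $j\in\{-1,0,1\}$, finitely many steps are possible at each level, and from each level the walk can move both up and down. The steps are encoded by the Laurent polynomials
\[
 u_y(z)=\sum_i p_y(i,1)z^i,\qquad h_y(z)=\sum_i p_y(i,0)z^i,\qquad d_y(z)=\sum_i p_y(i,-1)z^i .
\]
Let $P(z)$ be the tridiagonal matrix whose row $y$ has entries $d_y(z),h_y(z),u_y(z)$ in columns $y-1,y,y+1$. For a finite interval $I\subset\Z$, let $P_I(z)$ be its restriction to $I\times I$, and put $D_I(z)=\det(\Id-P_I(z))$. We call the walk \emph{resonant} if for some $j\leq k$ the three functions $d_j$, $u_k$ and $D_{[j,k]}$ have a common zero in $\C\setminus\{0\}$. The walk always starts at $(0,y)$, and the law of $X(\tau_a)$ is restricted to $\{\tau_a<\infty\}$.

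The answer is simplest for \emph{king's walks}, for which also $|i|\leq1$. In this case $P(z)=zP^++P^0+z^{-1}P^-$, where $P^+$ and $P^-$ contain the probabilities of eastward and westward steps. Recall that a matrix is \emph{totally nonnegative} if it has no negative minors. For a tridiagonal matrix with nonnegative entries it suffices to check the principal minors indexed by intervals \cite[Chapter~4]{pinkus}.

\begin{theorem}\label{thm:king}
For a king's walk, consider the conditions:
\begin{enumerate}[label=\textup{(K\arabic*)}]
\item $P^+$ and $P^-$ are totally nonnegative;
\item $p_y(0,j)^2\geq4p_y(1,j)p_y(-1,j)$ for all $y\in\Z$ and $j=\pm1$.
\end{enumerate}
\textup{(a)} If they hold, then $X(\tau_a)$ is bell-shaped for all $a\neq y$. Up to a shift, its probability mass function is the convolution of:
\begin{itemize}
\item at most $|y-a|-1$ geometric sequences;
\item at most $|y-a|-1$ reflected geometric sequences;
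\item at most $2|y-a|$ two-point sequences;
\item an $\amcm$ sequence.
\end{itemize}
\textup{(b)} Suppose that the walk is not resonant and that the four diagonal steps have positive probability at every level. If $X(\tau_a)$ is bell-shaped whenever $|y-a|=1$, then \textup{(K1)} and \textup{(K2)} hold.
\end{theorem}

For the lattices of \cite{w1}, conditions (K1) and (K2) hold trivially, and our proof recovers the numbers of factors found for diagonal walks in \cite{w1,w2}; see Section~\ref{sec:planar}. One might hope for (b) with no additional hypotheses. This is false: Examples~\ref{ex:res} and~\ref{ex:deg} show that each of the two is needed. They are, however, unnecessary for walks with independent and identically distributed steps.

\begin{corollary}\label{cor:hom}
Suppose that the probabilities $p(i,j)$ of a king's walk do not depend on the level, and fix $a<y$. Then $X(\tau_a)$ is bell-shaped if and only if
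\begin{gather*}
 p(1,0)^2\geq4p(1,1)p(1,-1),\qquad p(-1,0)^2\geq4p(-1,1)p(-1,-1),\\
 p(0,-1)^2\geq4p(1,-1)p(-1,-1).
\end{gather*}
\end{corollary}

For instance, if each diagonal step has probability $\beta$ and each step along an axis has probability $\frac14-\beta$, the threshold is $\beta\leq\frac1{12}$. The king that chooses its move uniformly thus fails the test.

Our most general result covers all horizontal jumps of finite range. It is stated in terms of exits from strips.

\begin{theorem}\label{thm:main}
For $a<y<b$ let $\tau=\min\{\tau_a,\tau_b\}$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $a<y<b$, the law of $X(\tau-1)$, restricted to either of the events $\{\tau_a<\tau_b\}$ and $\{\tau_b<\tau_a\}$, is bell-shaped.
\item The walk satisfies the conditions:
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item for every $y$, all zeros of $u_y$ and $d_y$ are real;
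\item for every $y$, the exponents of $h_y$ lie in $[-1,1]$, and those of $u_yd_{y+1}$ lie in $[-3,3]$;
\item there are $z_+\in(1,\infty]$ and $z_-\in[0,1)$ such that for every finite interval $I$,
\[
 \lim_{s\to z_+}s^{-|I|}\det(P_I(s)-\Id)\geq0,\qquad \lim_{s\to z_-}s^{|I|}\det(P_I(s)-\Id)\geq0,
\]
where the limits are taken along $s>0$.
\end{enumerate}
\end{enumerate}
They imply the next statement, and if the walk is not resonant, they are equivalent to it.
\begin{enumerate}[label=\textup{(\roman*)},start=3]
\item Statement \textup{(i)} holds with $X(\tau)$ in place of $X(\tau-1)$.
\end{enumerate}
Moreover, under \textup{(ii)} every first passage location $X(\tau_a)$, $a\neq y$, is bell-shaped. Up to a shift, its law is the convolution of an $\amcm$ sequence, finitely many two-point sequences, and at most $\lfloor\frac32(|y-a|-1)\rfloor+1$ geometric sequences of each orientation.
\end{theorem}

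If $z_\pm\in(0,\infty)$, condition (L3) says that $P(z_\pm)-\Id$ are totally nonnegative. The exponent $3$ in (L2) does occur (Example~\ref{ex:long}). For general jumps our converse uses strips: we do not classify the walks for which only the half-plane laws are bell-shaped.

The splitting of the generating function at the starting level, and the approximation by strips, come from \cite{w1}. In place of the interlacing lemmas of that paper we count the sign changes of the eigenvalues of a symmetric matrix. Such counts are standard for hyperbolic matrix polynomials \cite{markus}, and Grassmann \cite{g1,g2} used Sturm sequences to show that similar tridiagonal determinants in queueing theory have real zeros. The discriminants in Corollary~\ref{cor:hom} are known to govern the positions of branch points for walks in the quarter plane \cite[Section~2.3]{fim}.

\subsection{Organization}
Section~\ref{sec:gen} expresses the generating functions through the determinants $D_I$. Section~\ref{sec:bell} contains the facts about bell-shaped sequences that we need, and Section~\ref{sec:det} studies the zeros of $D_I$. The main results are proved in Section~\ref{sec:proofs}. Examples and counterexamples are given in Section~\ref{sec:ex}.

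\section{Generating functions of first passage locations}\label{sec:gen}

\subsection{Notation}
We write $\lambda_y=u_yd_{y+1}$ and
\[
 \Omega=\C\setminus[0,\infty),\qquad \Omega^+=\{z\in\Omega:|z|>1\}.
\]
Intervals of levels are subsets of $\Z$, and $D_\varnothing=1$. The highest exponent of a Laurent polynomial $R$ is denoted by $\deg R$. We will use the following consequence of the argument principle: if $R$ has no zeros on the unit circle and has winding number zero along it, then $R$ has exactly $\deg R$ zeros in $\{|z|>1\}$.

Our class of walks is invariant under two reflections. The horizontal one replaces $z$ by $1/z$, and the vertical one exchanges upward and downward steps. Both preserve resonance and the conditions in Theorems~\ref{thm:king} and~\ref{thm:main}. We therefore usually consider only $|z|>1$ and $a<y$.

\subsection{Determinants}
For an interval $I$ and $|z|=1$, define
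\[
 G_I^{y,y'}(z)=\sum_{n\geq0}\E^{(0,y)}\bigl[z^{X_n};\,Y_n=y',\ Y_0,\ldots,Y_n\in I\bigr].
\]
The series converges absolutely when $I$ is finite or a half-line. For finite $I$, the spectral radius of $P_I(1)$ is less than one, and $G_I=(\Id-P_I)^{-1}$. Cramer's rule gives, for $a<y<b$,
\begin{equation}\label{eq:G}
 G_{(a,b)}^{y,y}=\frac{D_{(a,y)}D_{(y,b)}}{D_{(a,b)}},\qquad
 G_{(a,b)}^{y,a+1}=\frac{d_{a+2}\cdots d_y\,D_{(y,b)}}{D_{(a,b)}}.
\end{equation}
On $\{\tau_a<\tau_b\}$, the generating function of $X(\tau_a-1)$ is $d_{a+1}(1)G_{(a,b)}^{y,a+1}$, while that of $X(\tau_a)$ is
\begin{equation}\label{eq:F}
 F_y^{a,b}=d_{a+1}G_{(a,b)}^{y,a+1}=\frac{d_{a+1}\cdots d_y}{D_{(a,y)}}\,G_{(a,b)}^{y,y}.
\end{equation}
As $b\to\infty$, the coefficients of $F_y^{a,b}$ and $G_{(a,b)}^{y,y}$ increase. Hence \eqref{eq:F} holds also for $b=\infty$, where it describes the first passage location.

On the unit circle $D_I=\exp(-\sum_{n\geq1}n^{-1}\operatorname{tr}P_I^n)$. Thus $D_I$ has no zeros there, $D_I(\pm1)>0$, and $D_I$ has exactly $\deg D_I$ zeros in $\{|z|>1\}$. We also have
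\begin{equation}\label{eq:rec}
 D_{[j,k]}=(1-h_j)D_{[j+1,k]}-\lambda_jD_{[j+2,k]}\qquad(j<k).
\end{equation}
Since $\lambda_j>0$ on $(0,\infty)$, the functions $D_{[j,k]}$ and $D_{[j+1,k]}$ have no common positive zero.

For $s>0$, the matrix $\Id-P_I(s)$ is diagonally similar to the symmetric tridiagonal matrix $M_I(s)$ with diagonal entries $1-h_y(s)$ and off-diagonal entries $-\sqrt{\lambda_y(s)}$. The eigenvalues of $M_I(s)$ are simple, and hence analytic in $s$. They are positive when $s=1$.

The algebraic facts above use only the nonnegativity of the coefficients of $P_I$, the relations $\lambda_y\neq0$, and the bound on the spectral radius of $P_I(1)$. They therefore persist under small nonnegative perturbations of $h_y$.

\subsection{Recurrences}
Let $f_y$ and $\check f_y$ be the generating functions of $X(\tau_{y-1})$ and $X(\tau_{y+1})$ for the walk started at $(0,y)$. Conditioning on the first step, we obtain on the unit circle
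\begin{equation}\label{eq:sigma}
\begin{aligned}
 \sigma_yf_y&=d_y, &\quad\text{where}\quad \sigma_y&=1-h_y-u_yf_{y+1},\\
 \check\sigma_y\check f_y&=u_y, &\quad\text{where}\quad \check\sigma_y&=1-h_y-d_y\check f_{y-1}.
\end{aligned}
\end{equation}
Here $|1-\sigma_y|\leq1-d_y(1)<1$, so $\sigma_y$ has positive real part on the circle, and so does $\check\sigma_y$. Moreover, $1/\sigma_y=G_{[y,\infty)}^{y,y}$.

\section{Bell-shaped distributions}\label{sec:bell}

\subsection{The characterization theorem}
A sequence $(c(n):n\geq0)$ is \emph{completely monotone} if $(-1)^k\Delta^kc(n)\geq0$ for all $k,n\geq 0$. By Hausdorff's theorem, a summable sequence has this property if and only if $c(n)=\int_{[0,1)}t^n\mu(dt)$ for a finite measure $\mu\geq0$. A two-sided sequence is $\amcm$ if $(c(n):n\geq0)$ and $(c(-n):n\geq0)$ are completely monotone.

Geometric, reflected geometric and two-point sequences have generating functions proportional to $1/(1-qz)$, $1/(1-q/z)$ and $1+pz$, where $0<q<1$ and $p>0$. Their finite convolutions, and shifts of these, are summable Pólya frequency sequences. We need the following part of Theorem~1.1 in \cite{kw2}.

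\begin{theorem}[Kwaśnicki and Wszoła]\label{thm:kw}
The convolution of a summable Pólya frequency sequence with a nonzero summable $\amcm$ sequence is bell-shaped. The generating function of a summable bell-shaped sequence extends from the upper unit semicircle to the upper half-plane as
\[
 F(z)=\exp\biggl(b^+z+\frac{b^-}z+c+\int_\R\Bigl(\frac1{s-z}-\frac s{s^2+1}\Bigr)\ph(s)\,ds\biggr).
\]
Here $b^\pm\geq0$, $c\in\R$, and $\ph(s)/(s^2+1)$ is integrable. On $(-\infty,0)$, the function $\ph$ is integer-valued and nonincreasing. On $(0,\infty)$ we have $\tilde\ph\leq\ph\leq\tilde\ph+1$ for an integer-valued nondecreasing $\tilde\ph$. Finally, $\ph\leq0$ on $(0,1)$ and $\ph\geq0$ on $(1,\infty)$.
\end{theorem}

We call such a function $F$ bell-shaped, too. Let $\W$ be the algebra of absolutely convergent series $f(z)=\sum_n\hat f(n)z^n$ on the unit circle.

\begin{lemma}\label{lem:bell}
Let $F$ be bell-shaped.
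\begin{enumerate}[label=\textup{(\alph*)}]
\item $F$ extends holomorphically to $\Omega$. It is real on $(-\infty,0)$, and its zeros in $\Omega$ are real.
\item If $F$ is rational, then for almost all $s>1$, $\ph(s)$ is the number of poles minus the number of zeros of $F$ in $(1,s)$, with multiplicities. This step function satisfies $\ph(s')\geq\ph(s)-1$ for $s<s'$.
\item If $F$ has finitely many zeros in $\Omega$, then $F(z)=L(z)E(z)\tilde E(1/z)$. Here $L$ is a Laurent polynomial with nonnegative coefficients and real zeros,
\begin{equation}\label{eq:E}
 E(z)=\exp\biggl(b^+z+\int_1^\infty\Bigl(\frac1{s-z}-\frac1s\Bigr)\ph(s)\,ds\biggr),
\end{equation}
and $\tilde E$ is given by the same formula with $b^-$ and $-\ph(1/s)$. The Taylor coefficients of $\log E$ and $\log\tilde E$ are nonnegative and summable.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\pi\ph$ is the boundary value of a continuous argument of $F$. On the negative half-line it is a multiple of $\pi$ and does not increase, so $F$ continues across this half-line, with zeros at the jumps of $\ph$. This proves (a). In (b), $F$ is holomorphic and positive near $1$, so $\ph$ is constant near $1$. The sign conditions force this constant to be zero, and the claim follows.

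For (c), split the integral at $0$ and $1$. The coefficients of the logarithms are clearly nonnegative. On the unit circle, the real part of the kernel in \eqref{eq:E} is at least $-1$ for $s\leq2$, and it is uniformly $O(s^{-2})$ for $s\geq2$. Thus $|E|$ and $|\tilde E|$ are bounded away from zero there. As $F$ is bounded, they are also bounded above near $1$. Fatou's lemma gives $\int_1^2\ph(s)(s-1)^{-1}ds<\infty$, so the coefficients of $\log E$ are summable. The same applies to $\tilde E$.
\end{proof}

In particular, $E^{\pm1}\in\W$, the coefficients of $E$ are nonnegative, and $0<E\leq1$ on $(-\infty,0]$.

\subsection{Completely monotone tails}
Let $\M_m$ be the set of $f\in\W$ for which $(\hat f(m+n):n\geq0)$ is completely monotone, and let $\M=\bigcup_m\M_m$. Functions in $\M$ extend holomorphically to $\Omega^+$. We recall that a \emph{Pick function} is a holomorphic function on the upper half-plane with nonnegative imaginary part. If a Pick function $f$ extends holomorphically to $\C\setminus[1,\infty)$ and is real on $(-\infty,1)$, then its integral representation \cite{donoghue} takes the form $f(z)=f(0)+\int_{[0,1]}z(1-tz)^{-1}\mu(dt)$. If also $f\in\W$, then $f\in\M_1$.

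\begin{lemma}\label{lem:M}
Let $E$ be as in Lemma~\ref{lem:bell}\textup{(c)}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $f\in\M_m$, and $B\in\W$ has no exponents above $l$ and is nonnegative on $(1,\infty)$, then $Bf\in\M_{m+l}$.
\item If $LE\in\M$ for a nonzero Laurent polynomial $L$ with nonnegative coefficients, then $E\in\M_0$ and $-1/E\in\M$.
\item If $E\notin\M$, then $E(-x)=O(1/x)$ as $x\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The representing measure is multiplied by $t^lB(1/t)$, which is bounded and nonnegative on $[0,1)$.

(b) We may assume that $L$ is a polynomial, of degree $l$. Then $L^*(t)=t^lL(1/t)$ is positive on $[0,1]$. For some $m\geq0$ and $\mu\geq0$, the function $LE$ differs by a polynomial from $z^{m+l}\int(1-tz)^{-1}\mu(dt)$. Since $z^lL^*(t)-L(z)$ is divisible by $1-tz$ in $\R[z,t]$, the product
\[
 L(z)\biggl(E(z)-z^m\int\frac{\mu(dt)}{L^*(t)(1-tz)}\biggr)
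\]
is a polynomial. The bracket is holomorphic off $[1,\infty)$, and $L$ has no zeros in $[1,\infty)$. Hence the bracket is a polynomial, and $E\in\M$.

Now suppose that $E\in\M_m$ with $m\geq1$, and let $\mu$ be the representing measure. By monotone convergence,
\[
 c=\lim_{z\to-\infty}z^{1-m}E(z)=\hat E(m-1)-\int t^{-1}\mu(dt).
\]
Since $0<E\leq1$ on the negative half-line, $c\geq0$. The measure $t^{-1}\mu(dt)+c\delta_0$ then shows that $E\in\M_{m-1}$. By induction, $E\in\M_0$. It follows that $E$ and $-1/E$ are Pick functions, so $-1/E\in\M_1$.

(c) If $b^+=0$ and $\ph\leq1$ on $(1,\infty)$, then $E$ is a Pick function and $E\in\M_1$. Otherwise, either $b^+>0$, or $\ph\geq1$ on some half-line $(s_0,\infty)$. In these cases $E(-x)$ is at most $e^{-b^+x}$ or $s_0/(s_0+x)$, respectively.
\end{proof}

\section{Zeros of the determinants}\label{sec:det}

We say that the edge $\{y,y+1\}$ is \emph{heavy} if $\deg\lambda_y=3$. The first lemma gives the sufficiency of our conditions, and the second one their necessity.

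\begin{lemma}\label{lem:suff}
Let $I$ be a finite interval on which $\deg h_y\leq1$ and $\deg\lambda_y\leq3$. Suppose that the first inequality in \textup{(L3)} holds for all subintervals of $I$. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $D_I$ has no zeros in $\Omega^+$, and $\deg D_I\leq\lfloor\frac32|I|\rfloor$;
\item $(1-z/z_+)G_I^{y,y}(z)\in\M_0$ for $y\in I$, where $z/\infty=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=|I|$, and let $\nu\leq n/2$ be the largest number of disjoint heavy edges in $I$. The determinant $D_I$ is a sum over sets of disjoint edges, in which each chosen edge contributes $-\lambda_y$ and each uncovered level contributes $1-h_y$. Thus $\deg D_I\leq n+\nu$. In Steps 1 and 2 we assume that $z_+<\infty$ and that $M_I(z_+)$ is negative definite.

\textit{Step 1.} As $s\to\infty$, the matrix $s^{-3/2}M_I(s)$ converges to a matrix with zero diagonal, whose nonzero entries correspond to the heavy edges. This limit is a direct sum of irreducible tridiagonal blocks. A block of size $m$ has a simple spectrum, symmetric about zero, so it has $\lfloor m/2\rfloor$ positive eigenvalues. Consequently, at least $\nu$ eigenvalues of $M_I(s)$ are positive for large $s$.

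All $n$ eigenvalues pass from positive to negative values in $(1,z_+)$, and $\nu$ of them become positive again in $(z_+,\infty)$. This gives $n+\nu$ distinct zeros of $D_I$. Hence $\deg D_I=n+\nu$, these zeros are simple, and there are no others in $\{|z|>1\}$. This proves (a). Moreover, the eigenvalue $\kappa$ that vanishes at such a zero $r$ satisfies $(1-r/z_+)\kappa'(r)<0$.

\textit{Step 2.} Let $H(z)=(1-z/z_+)G_I^{y,y}(z)$. For $s>0$, $G_I^{y,y}(s)$ is a diagonal entry of $M_I(s)^{-1}$. If $v$ is a unit null vector of $M_I(r)$, the principal part of $H$ at $r$ is therefore
\[
 \frac{c_r}{1-z/r},\qquad\text{where}\quad c_r=-\frac{(1-r/z_+)\,v(y)^2}{r\kappa'(r)}\geq0.
\]
The numerator of $G_I^{y,y}$ in \eqref{eq:G} has degree at most $n-1+\nu$, so $H$ has a finite limit $c$ at infinity. By Step 1, applied also to subintervals, the three determinants in \eqref{eq:G} are positive on $(-\infty,-1]$. Thus $c\geq0$. The function $H-c-\sum_rc_r/(1-z/r)$ is holomorphic for $|z|\geq1$ and vanishes at infinity, so it contains only negative powers of $z$. Hence $(\hat H(k):k\geq0)$ is the moment sequence of $c\delta_0+\sum_rc_r\delta_{1/r}$, which proves (b).

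\textit{Step 3.} In the general case, replace each $h_y(z)$ by $h_y(z)+\eps z$. Recall that every principal minor of a tridiagonal matrix is a product of principal minors indexed by intervals. If $z_+<\infty$, our assumption therefore says that $M_I(z_+)$ is negative semidefinite, and the perturbed matrix is negative definite.

If $z_+=\infty$, the assumption for two-element intervals excludes heavy edges. Then $s^{-1}M_I(s)$ converges as $s\to\infty$ to a negative semidefinite matrix. The perturbed matrix is thus negative definite at some point $z_\eps>1/\eps$, which we use in place of $z_+$.

In both cases Steps 1 and 2 apply for small $\eps>0$. As $\eps\to0$, assertion (a) passes to the limit by Hurwitz's theorem, and (b) by uniform convergence on the unit circle.
\end{proof}

\begin{lemma}\label{lem:nec}
Suppose that no $D_I$ has zeros in $\Omega$. Suppose also that for every $I=[j,k]$, each of $G_I^{j,j}$ and $G_I^{k,k}$ becomes bell-shaped after multiplication by a Laurent polynomial with nonnegative coefficients. Then \textup{(L2)} and \textup{(L3)} hold.
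\end{lemma}

\begin{proof}
We divide the argument into five steps.

\textit{Step 1.} Each $D_I$ has only positive zeros, so its coefficients strictly alternate in sign between the lowest and the highest exponent. Its winding number is zero, so the lowest exponent is at most $0$ and the highest is at least $0$. In $D_{\{y\}}=1-h_y$ only the constant term is positive, so the exponents of $h_y$ lie in $[-1,1]$. Consequently, $D_{[y,y+1]}=(1-h_y)(1-h_{y+1})-\lambda_y$ has no positive coefficient at exponents $n$ with $|n|\geq3$. Alternation now gives (L2).

By symmetry, it remains to find $z_+$. If there is no heavy edge, then $\deg D_I\leq|I|$. As $D_I>0$ on $(-\infty,0)$,
\[
 \lim_{s\to\infty}s^{-|I|}\det(P_I(s)-\Id)=\lim_{x\to\infty}x^{-|I|}D_I(-x)\geq0,
\]
and we may take $z_+=\infty$. From now on we assume that there is a heavy edge $I_0$.

\textit{Step 2.} Let $N_I(s)$ be the number of negative eigenvalues of $M_I(s)$. Fix $k$. For $j\leq k$, let $\ph_j(s)$ be the number of zeros of $D_{[j,k]}$ in $(1,s)$ minus that of $D_{[j+1,k]}$. By \eqref{eq:G} and Lemma~\ref{lem:bell}(b), $\ph_j\geq0$, and $\ph_j$ never falls more than one below an earlier value. Its final value is
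\[
 \ph_j(\infty)=\deg D_{[j,k]}-\deg D_{[j+1,k]}.
\]
The two determinants have no common positive zero, so the zeros of $D_{[j+1,k]}$ in $(1,\infty)$ are simple. As $j$ and $k$ are arbitrary, this is true for every $D_I$. Thus $N_I$ changes by one at each such zero. We call the zero \emph{rising} or \emph{falling} accordingly.

The function $\ph_j$ starts at $0$. It jumps up by one at the zeros of $D_{[j,k]}$, and down by one at the zeros of $D_{[j+1,k]}$. A jump between $m$ and $m+1$, in either direction, is said to have \emph{height} $m$. Since $\ph_j$ never falls by two, the heights of successive jumps do not decrease.

By Cauchy's interlacing theorem, $N_{[j,k]}-N_{[j+1,k]}\in\{0,1\}$. This difference has the parity of $\ph_j$, because both determine the sign of $D_{[j,k]}/D_{[j+1,k]}$. It follows that a zero of either determinant is rising if the corresponding jump has even height, and falling if it has odd height.

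\textit{Step 3.} We claim that no $D_I$ has a falling zero followed by a rising one. Suppose that $D_{[j+1,k]}$ does. Then $\ph_j$ has a jump of height at least $2$, so it takes the value $3$, and $\ph_j(\infty)\geq2$. On its way to $3$, it jumps up at height $1$ and later at height $2$. Hence $D_{[j,k]}$ also has a falling zero followed by a rising one, and the same argument gives $\ph_{j-1}(\infty)\geq2$. Thus
\[
 \deg D_{[j-1,k]}\geq\deg D_{[j,k]}+2\geq\deg D_{[j+1,k]}+4,
\]
which contradicts \eqref{eq:rec} and (L2). The claim follows. In particular, $\max N_I$ equals the number of rising zeros of $D_I$, and all jumps have height $0$ or $1$.

\textit{Step 4.} Suppose that $D_{[j+1,k]}$ has a falling zero. Then $\ph_j$ reaches $2$, so $D_{[j,k]}$ has a falling zero as well. Moreover, $\ph_j(\infty)\geq1$, so at height $0$ there is one more upward jump than downward jump. Therefore
\[
 \max N_{[j,k]}=\max N_{[j+1,k]}+1 .
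\]
By the vertical reflection, the same holds when a level is added at the upper end of an interval.

\textit{Step 5.} For the heavy edge, $\deg D_{I_0}=3$. So $N_{I_0}$ starts at $0$ and makes three jumps within $\{0,1,2\}$. By Step 3, its successive values are $0,1,2,1$. By Step 4 and induction, $\max N_I=|I|$ for every finite interval $I\supset I_0$. Consequently, the closed sets
\[
 S_I=\{s\geq1:M_I(s)\text{ is negative semidefinite}\},\qquad I\supset I_0,
\]
are nonempty. They decrease as $I$ grows, and $S_{I_0}$ is a compact subset of $(1,\infty)$. Any point of their intersection can be taken as $z_+$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Sufficiency}\label{sec:suff}
Assume (L1)--(L3) and let $a<y<b$. Define
\[
 C_b(z)=(1-z/z_+)(1-z_-/z)\,G_{(a,b)}^{y,y}(z).
\]
By Lemmas~\ref{lem:suff}(b) and~\ref{lem:M}(a), $C_b\in\M_0$. By the horizontal reflection, $C_b(1/z)\in\M_0$ too. Thus $C_b$ generates a nonzero summable $\amcm$ sequence. Its coefficients converge as $b\to\infty$, so the same is true of $C_\infty$. For $b\leq\infty$, formula \eqref{eq:F} reads
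\begin{equation}\label{eq:fact}
 F_y^{a,b}(z)=\frac{d_{a+1}(z)\cdots d_y(z)}{D_{(a,y)}(z)\,(1-z/z_+)(1-z_-/z)}\;C_b(z).
\end{equation}
By (L1), each $d_k$ is a monomial times a product of two-point factors. By Lemma~\ref{lem:suff}(a) and its reflection, $D_{(a,y)}$ has only positive zeros. Its winding number is zero, so $1/D_{(a,y)}$ is a positive multiple of a product of $\deg D_{(a,y)}(z)$ geometric and $\deg D_{(a,y)}(1/z)$ reflected geometric factors. Theorem~\ref{thm:kw} shows that $F_y^{a,b}$ is bell-shaped. The same argument applies with $d_{a+1}(1)$ in place of $d_{a+1}(z)$.

This proves that (ii) in Theorem~\ref{thm:main} implies (i), (iii) and the final assertion. Note that for downward passage we used (L1) only for the functions $d_k$.

For a king's walk, (L2) is automatic and (L1) is the same as (K2). With $z_+=\infty$ and $z_-=0$, the limits in (L3) are $\det P_I^\pm$, so (K1) implies (L3). Since $\deg D_I\leq|I|$, and each $d_k$ has at most two nonzero roots, \eqref{eq:fact} gives Theorem~\ref{thm:king}(a).

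\subsection{Necessity for strips}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Assume either (i), or (iii) for a walk that is not resonant. Let $I=[j,k]$. In the first case $G_I^{j,j}$ and $G_I^{k,k}$ are bell-shaped, and in the second $d_jG_I^{j,j}$ and $u_kG_I^{k,k}$ are.

Suppose that $D_I(r)=0$ for some $r\in\Omega$, and choose $I$ minimal with this property. Then
\[
 G_I^{j,j}=D_{[j+1,k]}/D_{[j,k]}\qquad\text{and}\qquad G_I^{k,k}=D_{[j,k-1]}/D_{[j,k]}
\]
have poles at $r$. In the first case this contradicts Lemma~\ref{lem:bell}(a). In the second case it forces $d_j(r)=u_k(r)=0$, which is a resonance. Hence Lemma~\ref{lem:nec} applies and yields (L2) and (L3).

Finally, $d_y/D_{[y-1,y]}$ is bell-shaped in the first case, and $d_y/D_{\{y\}}$ in the second. By Lemma~\ref{lem:bell}(a), the zeros of $d_y$ are real. The same holds for $u_y$.
\end{proof}

\subsection{Necessity for half-planes}
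Here the determinants are not directly visible. The main task is to show that no zero of $d_y$ hides a pole of $1/\sigma_y$.

\begin{proof}[Proof of Theorem~\ref{thm:king}\textup{(b)}]
All $f_y$ and $\check f_y$ are bell-shaped. Hence all functions in \eqref{eq:sigma} are holomorphic in $\Omega$ and real on $(-\infty,0)$, and the identities \eqref{eq:sigma} hold in $\Omega$. We call a level $y$ \emph{down-singular} if $\sigma_y$ has a zero in $\Omega^+$, and \emph{up-singular} if $\check\sigma_y$ does. Such a zero is also a zero of $d_y$ or $u_y$, respectively.

\textit{Step 1.} If no level in $[j,k+1]$ is down-singular, then $\det P_I^+\geq0$ for all intervals $I\subset[j,k]$.

Indeed, $\sigma_y(-x)>0$ for $x\geq1$ and $y\in[j,k+1]$. The diagonal steps have positive probabilities, so $\lambda_y(-x)>0$ for $y\in[j,k]$ and large $x$. Consider the symmetric tridiagonal matrix on $[j,k+1]$ with off-diagonal entries $\sqrt{\lambda_y(-x)}$ and diagonal entries $1-h_j(-x),\ldots,1-h_k(-x),\sigma_{k+1}(-x)$. Since $\sigma_y=1-h_y-\lambda_y/\sigma_{y+1}$, Gaussian elimination starting from the last row has pivots $\sigma_y(-x)$. The matrix is thus positive definite. Hence $D_I(-x)>0$, and $\det P_I^+=\lim_{x\to\infty}x^{-|I|}D_I(-x)\geq0$.

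By the vertical reflection, the same conclusion holds if no level in $[j-1,k]$ is up-singular.

\textit{Step 2.} In Steps 2--5 we show that no level is down-singular. Suppose that $\sigma_k(r)=0$ with $r\in\Omega^+$, and define
\[
 W=1-h_k-u_kf_{k+1}-d_k\check f_{k-1}=\sigma_k-d_k\check f_{k-1}.
\]
Since $d_k(r)=0$, we have $W(r)=0$. On the unit circle, $1-W$ is the generating function of the possibly defective law of the displacement at the first return to level $k$. This law charges the point $2$, so $W$ is not identically zero.

For $m\geq k$ let $W_m=D_{[k,m]}/D_{[k+1,m]}-d_k\check f_{k-1}$. Replace the first diagonal entry of $\Id-P_{[k,m]}$ by $\check\sigma_k$. Computing the determinant by linearity in that entry, and then by elimination starting from the first row, we get
\begin{equation}\label{eq:Wm}
 W_mD_{[k+1,m]}=\check\sigma_k\check\sigma_{k+1}\cdots\check\sigma_m .
\end{equation}

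We claim that some level $j\geq k$ is up-singular. If not, Step 1 allows us to apply Lemma~\ref{lem:suff} with $z_+=\infty$ to the intervals $[k+1,m]$. Thus $g_m=G_{[k+1,m]}^{k+1,k+1}\in\M_0$. The coefficients of $g_m$ increase to those of $1/\sigma_{k+1}$. The representing measures therefore converge weakly, while the series of negative powers converge uniformly for $|z|\geq1$. So $g_m$ converges locally uniformly in $\Omega^+$ to the continuation of $1/\sigma_{k+1}$. By \eqref{eq:rec},
\[
 W_m=1-h_k-\lambda_kg_m-d_k\check f_{k-1}\longrightarrow W
\]
locally uniformly in $\Omega^+$. By \eqref{eq:Wm}, no $W_m$ vanishes there. As $W(r)=0$, this contradicts Hurwitz's theorem.

\textit{Step 3.} We show that $W$ has a second zero in $\Omega^+$. Let $j\geq k$ and $r'\in\Omega^+$ satisfy $\check\sigma_j(r')=0$, so that $u_j(r')=0$. We claim that
\[
 \sigma_i(r')=\frac{D_{[i,j]}(r')}{D_{[i+1,j]}(r')}\neq0\qquad\text{for all }i\leq j.
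\]
The equality holds for $i=j$ because $u_j(r')=0$. If it holds for $i$ and its value is zero, then $d_i(r')=D_{[i,j]}(r')=u_j(r')=0$, which is a resonance. So the value is nonzero, and \eqref{eq:sigma} and \eqref{eq:rec} give the equality for $i-1$. This proves the claim.

Taking $i=k$, we find that $r'\neq r$ and $W(r')=W_j(r')$. Since $D_{[k+1,j]}(r')\neq0$, formula \eqref{eq:Wm} yields $W(r')=0$.

\textit{Step 4.} We prove that $1-W\in\M_2$. The zeros of $f_y$ in $\Omega$ are among those of $d_y$, so Lemma~\ref{lem:bell}(c) gives $f_y(z)=L_y(z)E_y(z)\tilde E_y(1/z)$. The rational function
\[
 R_y(z)=\frac{d_y(z)}{L_y(z)}=\sigma_y(z)E_y(z)\tilde E_y(1/z)
\]
has no poles in $\Omega$ or in $(0,\infty)$, so it is a Laurent polynomial. It is positive on $(0,\infty)$. On the unit circle it has no zeros and winding number zero. Hence $\deg R_y$ is the number of zeros of $\sigma_y$ in $\Omega^+$. In particular, $\deg L_y\leq1$ for all $y$, and $\deg R_k\geq1$.

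If $E_y\in\M$, then $-1/E_y\in\M$ by Lemma~\ref{lem:M}(b), and by Lemma~\ref{lem:M}(a),
\[
 u_yf_{y+1}=1-h_y+\frac{R_y(z)}{\tilde E_y(1/z)}\cdot\frac{-1}{E_y(z)}\in\M .
\]
Dividing by $\tilde E_{y+1}(1/z)$, we get $u_yL_{y+1}E_{y+1}\in\M$. By Lemma~\ref{lem:M}(b),
\begin{equation}\label{eq:prop}
 E_y\in\M\quad\Longrightarrow\quad E_{y+1}\in\M_0 .
\end{equation}

Suppose that $E_{k+1}\notin\M$. Then $E_k\notin\M$ as well, and by Lemma~\ref{lem:M}(c), both $E_k(-x)$ and $E_{k+1}(-x)$ are $O(1/x)$. It follows that $f_{k+1}(-x)=O(1)$, $\sigma_k(-x)=O(x)$ and $R_k(-x)=O(1)$. This contradicts $\deg R_k\geq1$.

Therefore, by Lemma~\ref{lem:M}(b) and \eqref{eq:prop}, $E_y\in\M_0$ for all $y>k$. By Lemma~\ref{lem:M}(a), $f_y\in\M_1$ for these $y$. The reflected argument, applied to the up-singular level $j$, gives $\check f_y\in\M_1$ for all $y<j$, and in particular for $y=k-1$. Hence $1-W=h_k+u_kf_{k+1}+d_k\check f_{k-1}\in\M_2$.

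\textit{Step 5.} Consider the possibly killed random walk on $\Z$ whose steps have generating function $w=1-W$. Its Wiener--Hopf factorization \cite[Sections XII.3 and XVIII.3]{feller} reads
\[
 W=(1-\chi_+)(1-\chi_-),
\]
where $\chi_+$ and $\chi_-$ are the generating functions of the strict ascending and the weak descending ladder heights. For $n\geq1$ we have $\hat\chi_+(n)=\sum_{m\geq0}U(m)\hat w(n+m)$, where $U(m)$ is the mean number of visits to $-m$ before the first entry into $(0,\infty)$. By Step 4, $\chi_+\in\M_2$. So the factorization extends to $\Omega^+$, and for some $\mu\geq0$,
\[
 \frac{\chi_+(z)-1}z=-\frac1z+\hat\chi_+(1)+\int_{[0,1)}\frac z{1-tz}\,\mu(dt).
\]
The right-hand side is not real for nonreal $z$, and it is strictly increasing on $(-\infty,0)$. Thus $1-\chi_+$ has at most one zero in $\Omega$. Also $|\chi_-(z)|<1$ for $|z|>1$, because $\chi_-$ is not identically one. Hence $W$ has at most one zero in $\Omega^+$, contrary to Step 3.

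\textit{Step 6.} No level is down-singular, so $P^+$ is totally nonnegative by Step 1. By symmetry, so is $P^-$, and (K1) holds. The first part of Section~\ref{sec:suff}, which does not use (L1), now shows that $1/\sigma_y=G_{[y,\infty)}^{y,y}$ generates an $\amcm$ sequence. It is thus holomorphic in $\Omega$. Every zero of $d_y$ in $\Omega$ is therefore a zero of $f_y$, and so it is real. The same applies to $u_y$, which gives (K2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hom}]
A tridiagonal Toeplitz matrix on $\Z$ with nonnegative entries $\gamma,\alpha,\beta$ in each row is totally nonnegative if and only if $\alpha^2\geq4\beta\gamma$. The first two inequalities are thus equivalent to (K1), and the third says that the zeros of $d$ are real. Sufficiency follows from Section~\ref{sec:suff}.

Conversely, let $n=y-a$ and suppose that $F_y^{a,\infty}=f^n$ is bell-shaped. By Lemma~\ref{lem:bell}(a), $f$ extends holomorphically to the upper half-plane, and its boundary values on $(-\infty,0)$ have real $n$th powers. By \eqref{eq:sigma}, $uf^2-(1-h)f+d=0$.

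If the first inequality fails, then $(1-h)^2<4ud$ at $-x$ for all large $x$. The argument $\theta$ of $f(-x)$ then satisfies $4\cos^2\theta=(1-h)^2/(ud)$, and $\theta\in\frac\pi n\Z$. The rational function $(1-h)^2/(ud)$ takes finitely many values on a half-line, so it is a constant less than $4$. This is impossible, as $1-h(1)=u(1)+d(1)$. The second inequality follows by symmetry, and the third as in Step 6 above.
\end{proof}

\section{Discussion and examples}\label{sec:ex}

\subsection{Planar lattices}\label{sec:planar}
Suppose that the steps belong to the triangular lattice, that is, to $\{\pm(1,0),\pm(0,1),\pm(1,1)\}$. Then $P^\pm$ are bidiagonal, and (K1) and (K2) hold for any choice of the probabilities. This includes standard walks.

It also includes diagonal walks, and hence honeycomb walks, once $X_n$ is replaced by $\frac12(X_n+Y_n-y)$. In that case $h_k=0$, each $d_k$ is a reflected two-point factor, and the exponents of $\lambda_k$ lie in $[-1,1]$. So $\deg D_I\leq\lfloor|I|/2\rfloor$, and \eqref{eq:fact} becomes the factorization of Theorem~1.1 in \cite{w1}. The degree is also at most the number of edges in $I$ with $\deg\lambda_k=1$, which gives the refined bounds of Theorem~1.2 in \cite{w2}.

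For standard walks, the bound $|y-a|-1$ cannot be lowered; the bound $\lfloor|y-a|/2\rfloor$ stated in Theorem~1.2 of \cite{w1} needs this correction. Indeed, for the simple random walk $f+1/f=4-z-1/z$, so $F_y^{a,\infty}(-x)\sim x^{-|y-a|}$. On the other hand, the generating function $C$ of a nonzero summable $\amcm$ sequence satisfies
\[
 C(-x)\geq\frac{\hat C(0)}{1+x}-\frac{\hat C(-1)}x\quad(x\geq1),\qquad \hat C(-1)<\hat C(0).
\]
At $-x$, each geometric factor is of order $1/x$ and each reflected one is of order $1$. Hence at least $|y-a|-1$ geometric factors are needed.

\subsection{Explicit examples}

\begin{example}[Long jumps]\label{ex:long}
Let the steps $(1,0)$, $(m,1)$ and $(0,-1)$ have probabilities $\alpha,\beta,\gamma>0$ at every level. The walk is not resonant and satisfies (L1). If $m\geq4$, then (L2) fails, so some exit location is not bell-shaped, however small $\beta$ is.

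Let $m=3$. We can take $z_-=0$, while $z_+$ must be finite and satisfy $\alpha z_+-1\geq2(\beta\gamma z_+^3)^{1/2}$. The best choice is $z_+=3/\alpha$. Thus all exit locations are bell-shaped if and only if $\alpha^3\geq27\beta\gamma$.
\end{example}

\begin{example}[A resonant walk]\label{ex:res}
Write $t=z+1/z$. For $y\notin\{0,1\}$, let $h_y=t/4$ and $u_y=d_y=(t+2)/16$. At the two remaining levels, let
\[
 h_0=h_1=\frac t{20},\qquad u_0=d_1=\frac{t+2}{10},\qquad d_0=u_1=\frac{t+24}{52}.
\]
All diagonal steps have positive probability. Conditions (K1) and (L3) fail, because $\det P^+_{[0,1]}=\frac1{400}-\frac1{100}<0$ and $D_{[0,1]}$ vanishes at the root $r<-1$ of $t+24$. We show that, nevertheless, all exit and first passage locations are bell-shaped.

If $I$ does not contain both $0$ and $1$, the symmetrized matrix $P_I^+$ is diagonally dominant, and Lemma~\ref{lem:suff} applies with $z_+=\infty$. Let $I\supset\{0,1\}$. Since $\lambda_{-1}(r)=\lambda_1(r)=0$, we have $D_I(r)=0$. Deleting level $0$ from the symmetrized $P_I^+$ leaves a positive definite matrix, so at least $|I|-1$ eigenvalues of $M_I(s)$ are negative for large $s$. As $\deg D_I\leq|I|$, the zeros of $D_I$ in $\{|z|>1\}$ are $r$ and $|I|-1$ points of $(1,\infty)$. They are simple, and at each positive one an eigenvalue decreases through zero.

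For $y\notin\{0,1\}$, the zero at $r$ cancels in the formula \eqref{eq:G} for $G_I^{y,y}$. The argument in Step 2 of Lemma~\ref{lem:suff} then gives $G_I^{y,y}\in\M_0$. For $y\in\{0,1\}$, it gives $(1-z/r)G_I^{y,y}\in\M_0$, and so $d_0G_I^{y,y}\in\M_0$. These functions are invariant under $z\mapsto1/z$, so they generate $\amcm$ sequences.

Now let $a<0\leq y$ in \eqref{eq:F}. If $y\leq1$, we join the factor $d_0$ to $G_{(a,b)}^{y,y}$. If $y\geq2$, it cancels the factor $t+24$ of $D_{(a,y)}$. In the other cases no cancellation is needed. As in Section~\ref{sec:suff}, $F_y^{a,b}$ is bell-shaped for all $a<y<b\leq\infty$. Upward passage follows from the symmetry $y\mapsto1-y$. Thus the assumption of no resonance is needed in both Theorem~\ref{thm:king}(b) and Theorem~\ref{thm:main}.
\end{example}

\begin{example}[Missing diagonal steps]\label{ex:deg}
For $y\notin\{1,2\}$, let $u_y=d_y=\frac12$ and $h_y=0$. Put
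\[
 h_1=h_2=\frac z4,\qquad u_1=d_2=\frac z3,\qquad d_1=u_2=\frac{5z}{12}.
\]
The walk is not resonant, and $\det P_{[1,2]}^+=\frac1{16}-\frac19<0$.

Above level $2$ the walk moves only vertically and returns to level $2$ almost surely. An upward jump from level $2$ therefore acts as a horizontal step. Hence each downward first passage location is either zero, or it is the exit location through the bottom of $(a,2]$ for the matrix in which $h_2$ is replaced by $2z/3$. For this matrix $\det P^+_{[1,2]}=\frac16-\frac19>0$, the other principal minors of $P^+$ are nonnegative, and $P^-=0$. Lemma~\ref{lem:suff} and \eqref{eq:fact} show that these locations are bell-shaped. By the symmetry $y\mapsto3-y$, so are the upward ones. Thus the assumption on diagonal steps cannot be removed from Theorem~\ref{thm:king}(b).
\end{example}

\end{document}
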